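\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ad}{\mathcal{A}d}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ups}{\boldsymbol{\upsilon}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{Moving Frames and Noether's Conservation Laws --\\ a Short Proof of the General Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

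\begin{document}
\maketitle

\begin{abstract}
Gon\c calves and Mansfield showed that Noether's conservation laws for an invariant Lagrangian factor into the Adjoint representation of a moving frame, vectors of invariants and a matrix of minors, even when the group moves the independent variables.

In this paper we give a short, self-contained proof of their theorem. We let a one-parameter subgroup carry a graph, expand the generator of this motion in the invariant differential operators, and apply Cartan's formula. The argument covers Lagrangians of any order in any number of variables, and actions that mix the independent and dependent variables.
\end{abstract}

\section{Introduction}
By Noether's First Theorem \cite{Noether}, each one-parameter group of symmetries of a Lagrangian gives a conservation law of its Euler-Lagrange equations. If the symmetry group has a moving frame, the laws can be written using only the frame and the differential invariants.

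For invariant independent variables, this was shown by Mansfield \cite{Mansfield} in one dimension and by Gon\c calves and Mansfield \cite{GM12} in any dimension. There are analogues for difference equations \cite{MRHP,WhiteHydon}, for differential-difference equations with one continuous variable and a projectable frame \cite{WhiteHydon}, and for one-dimensional Herglotz problems \cite{GTF}. The general case, in which the group also acts on the independent variables, is Theorem 3.9 of Gon\c calves and Mansfield \cite{GM16}. Their proof, the only one known to us in that generality, has three preparatory stages. It constructs the boundary terms from commutator formulae for the invariant operators. It finds the group action on the classical Noether currents, by reducing to a first order Lagrangian with Lagrange multipliers. It also finds the action on the prolonged characteristics, by inverting a block Jacobian on the jet space.

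In this paper we prove the general case with none of these calculations. Noether's argument splits a symmetry into a variation of the graph and a motion along the graph. We make this splitting with the \emph{invariant} differential operators instead of the coordinate ones. The two parts then give the two terms in the vectors of invariants, each already multiplied by the Adjoint representation of the frame.

The ingredients are not new. The dummy variable $\tau$, and its identification with a group parameter, come from \cite{Mansfield,GM12}. The invariant one-forms and invariant integration by parts go back to Kogan and Olver \cite{KoganOlver}, and we use them as in \cite{GM16}. We use the Adjoint identity as in \cite{MRHP,WhiteHydon}, by applying it to the transformed coordinates. Cartan's formula is the standard route to Noether's Theorem and to equivariant momentum maps in first order field theory \cite{GIMM}. Our contribution is to combine these on the graph of a variation, where no invariant Poincar\'e-Cartan form needs to be constructed.

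In Section \ref{background} we fix the notation and prove the invariant first variation formula. In Section \ref{structure} we evaluate that formula on a group motion, which proves the theorem. Section \ref{surfaces} illustrates the result in two independent variables.

\subsection{Motivating example}
Consider the problem $\int\kappa^2\,\dd s$ for plane curves $(x,u(x))$, where $\kappa$ is the curvature and $s$ the arc length. Move a curve rigidly, with tangential velocity $T$, normal velocity $N$ and angular velocity $\Theta$. The form $\kappa^2\dd s$ does not change, so the contributions of the normal and the tangential motion cancel:
\begin{equation}\label{elastica}
0=\Big[(2\kappa_{ss}+\kappa^3)N\,\dd s+\dd(2\kappa N_s-2\kappa_sN)\Big]+\dd(\kappa^2T).
\end{equation}
For a rigid motion $N_s=\Theta-\kappa T$. Hence $-\kappa^2T-2\kappa_sN+2\kappa\Theta$ is constant on the solutions of $2\kappa_{ss}+\kappa^3=0$. Listing $(T,N,\Theta)$ for the two translations and the rotation gives
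\begin{equation}\label{elasticalaws}
\begin{pmatrix}x_s&-u_s&0\\ u_s&x_s&0\\ xu_s-ux_s&xx_s+uu_s&1\end{pmatrix}
\begin{pmatrix}-\kappa^2\\-2\kappa_s\\2\kappa\end{pmatrix}
=\begin{pmatrix}c_1\\c_2\\c_3\end{pmatrix},
\end{equation}
which are the laws in \S1.1 of \cite{GM12}. The matrix appears because its rows are the three generators as seen from the moving frame. The general proof follows the same steps.

\section{Moving frames and the invariant first variation}\label{background}
We recall the definitions we need from \cite{FelsOlver,Mansfield,GM16}, and then derive the boundary terms from which the laws are built. Everything is smooth, and all statements are local, within the domain of the frame.

\subsection{Moving frames and differential invariants}
Let a Lie group $G$ of dimension $r$ act on the left on the space $X\times U$, with independent variables $\bx=(x_1,\dots,x_p)$ and dependent variables $\bu=(u^1,\dots,u^q)$. We write $(\wt\bx,\wt\bu)=g\cdot(\bx,\bu)$; here $\wt\bx$ may depend on $\bu$. The action prolongs to jets $z=(\bx,u^\alpha_\K)$ of any order, where the multi-index $\K$ always refers to derivatives in $x_1,\dots,x_p$. We write $\wt z=g\cdot z$.

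A \emph{right moving frame} is a map $\rho$ from an open set of jets to $G$ such that
$$\rho(g\cdot z)=\rho(z)g^{-1}.$$
Frames exist where the prolonged action is free and regular \cite{FelsOlver}, and we fix one. The \emph{invariantization} of a function $F$ is $I(F)(z)=F(\rho(z)\cdot z)$. It is invariant, because $\rho(g\cdot z)\cdot(g\cdot z)=\rho(z)\cdot z$. If $F$ is already invariant then $I(F)=F$; this is the \emph{replacement rule}. We set $J^i=I(x_i)$ and $I^\alpha_\K=I(u^\alpha_\K)$, and also write $F(J,I)$ for $I(F)$.

\begin{example}\label{se2}
Let $SE(2)$ act on the $(x,u)$-plane by rigid motions. The normalization equations $\wt x=\wt u=\wt u_x=0$ give the frame that carries a point of the curve to the origin and its unit tangent to $(1,0)$. Then $I^u_{11}=\kappa$.
\end{example}

\subsection{Invariant operators and forms on a variation}
A \emph{variation} is a function $\bu(\bx,\tau)$, where $G$ leaves $\tau$ fixed. Its graph $\Sigma\subset X\times U\times\mathbb{R}$ is a manifold with coordinates $(\bx,\tau)$. We regard $z$ and the $u^\alpha_{\K\tau}$ as functions on $\Sigma$. Thus the total derivatives $D_i$, $D_\tau$ are the coordinate vector fields of $\Sigma$, and $\dd$ is the ordinary exterior derivative. The level sets of $\tau$ are the \emph{slices}. We write $\eta\equiv\zeta$ if two forms agree on every slice, that is, modulo $\dd\tau$.

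For constant $g$, the functions $(\wt\bx,\tau)$ are also coordinates on $\Sigma$, wherever the Jacobian $\dd\wt\bx/\dd\bx=(D_i\wt x_k)_{ki}$ is invertible. Let $\wt D_k$, $\wt D_\tau$ be their coordinate vector fields. The prolonged action is given by $\wt u^\alpha_\K=\wt D_\K\wt u^\alpha$ and $\wt u^\alpha_{\K\tau}=\wt D_\K\wt D_\tau\wt u^\alpha$. Define
$$I^\alpha_{\K\tau}=\wt u^\alpha_{\K\tau}\big|_{g=\rho},\qquad
\cD_k=\wt D_k\big|_{g=\rho},\qquad
\cD_\tau=\wt D_\tau\big|_{g=\rho},\qquad
I(\dd x_k)=\dd\wt x_k\big|_{g=\rho}.$$
Throughout, $|_{g=\rho}$ means that we compute with $g$ constant and afterwards put $g=\rho(z)$. These objects are invariant, again because $\rho(g\cdot z)g=\rho(z)$, and the replacement rule extends to functions of $z$ and the $u^\alpha_{\K\tau}$. Since duality holds for each constant $g$,
\begin{equation}\label{dual}
(\cD_1,\dots,\cD_p,\cD_\tau)\quad\text{is the basis dual to}\quad(I(\dd x_1),\dots,I(\dd x_p),\dd\tau).
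\end{equation}

Put $\omega=I(\dd^p\bx)=I(\dd x_1)\wedge\dots\wedge I(\dd x_p)$, and let $\wh\omega_k$ be this product with its $k$th factor omitted. By (\ref{dual}), $\cD_k\hook\omega=(-1)^{k-1}\wh\omega_k$. On a slice, $I(\dd x_k)=\sum_i\cJ_{ki}\,\dd x_i$, where $\cJ=\dd\wt\bx/\dd\bx|_{g=\rho}$. Expanding the wedge products gives $\omega\equiv\det\cJ\,\dd^p\bx$ and
\begin{equation}\label{minors}
(\wh\omega_1,\dots,\wh\omega_p)^T\equiv\mathsf{M}_\cJ\,\dd^{p-1}\wh\bx.
\end{equation}
Here $(\mathsf{M}_\cJ)_{ki}$ is the determinant of $\cJ$ with row $k$ and column $i$ deleted, and $\dd^{p-1}\wh\bx$ is the column whose $i$th entry is $\dd x_1\wedge\dots\wedge\dd x_p$ with $\dd x_i$ omitted. For $p=1$ all these factors equal $1$.

An \emph{invariant Lagrangian} is a form
$$\Lambda=L\,\omega\equiv\bar L\,\dd^p\bx,\qquad \bar L=L\det\cJ,$$
where $L$ is any differential invariant, usually written in terms of generating invariants $\kappa_1,\kappa_2,\dots$ and their invariant derivatives. Vector fields act on forms by the Lie derivative, written $W(\Lambda)$. The following lemma is the splitting used in (\ref{elastica}).

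\begin{lemma}\label{split}
Let $W$ be a vector field on $\Sigma$ with $W(\tau)=1$, and put $w_k=W(\wt x_k)|_{g=\rho}$. Then
\begin{equation}\label{spliteq}
W(\Lambda)\equiv\cD_\tau(\Lambda)+\dd\Big(\sum_{k}(-1)^{k-1}L\,w_k\,\wh\omega_k\Big).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{dual}), $W=\cD_\tau+Y$ with $Y=\sum_kw_k\cD_k$. Cartan's formula gives $Y(\Lambda)=\dd(Y\hook\Lambda)+Y\hook\dd\Lambda$. The last term vanishes on each slice, because $Y$ is tangent to the slice and $\dd\Lambda$ has degree $p+1$.
\end{proof}

In particular, for $W=D_\tau$ we obtain
\begin{equation}\label{vertical}
D_\tau(\bar L)\,\dd^p\bx\equiv\cD_\tau(\Lambda)+\dd\Big(\sum_{k}(-1)^{k-1}L\,b_k\,\wh\omega_k\Big),
\qquad b_k=\sum_\alpha\frac{\partial\wt x_k}{\partial u^\alpha}\Big|_{g=\rho}u^\alpha_\tau.
\end{equation}

\subsection{Invariant integration by parts}
Let $\E^\alpha(\bar L)=\sum_\K(-1)^{|\K|}D_\K(\partial\bar L/\partial u^\alpha_\K)$ be the usual Euler-Lagrange expressions. The next theorem provides the boundary terms. In \cite{GM16}, Equation (\ref{firstvar}) is written under an integral sign, with the terms containing $\dd\tau$ discarded.

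\begin{theorem}\label{parts}
\textnormal{(i)} There are finitely many differential invariants $\E^\alpha(L)$ and $C^\alpha_{\K,k}$ such that, on every variation,
\begin{equation}\label{firstvar}
\cD_\tau(\Lambda)\equiv\sum_\alpha\E^\alpha(L)\,I^\alpha_\tau\,\omega
+\dd\Big(\sum_k(-1)^{k-1}\sum_{\alpha,\K}I^\alpha_{\K\tau}\,C^\alpha_{\K,k}\,\wh\omega_k\Big).
\end{equation}
\textnormal{(ii)} In any such formula, $\E^\alpha(L)$ is the invariantization of $\E^\alpha(\bar L)$, and
\begin{equation}\label{EL}
\sum_\alpha\E^\alpha(L)\,I^\alpha_\tau\,\omega\equiv\sum_\alpha\E^\alpha(\bar L)\,u^\alpha_\tau\,\dd^p\bx.
\end{equation}
\end{theorem}

\begin{proof}
(i) Let $\cF_m$ be the space of expressions $\sum_{\alpha,|\K|\le m}c^\alpha_\K(z)\,u^\alpha_{\K\tau}$. Applying $\wt D_\tau=D_\tau-\sum_kD_\tau(\wt x_k)\wt D_k$ to $\wt u^\alpha$ shows that $\wt u^\alpha_\tau\in\cF_0$. Each $\wt D_k$ is a combination of $D_1,\dots,D_p$ with coefficients depending on $g$ and $z$. So $\wt u^\alpha_{\K\tau}\in\cF_{|\K|}$, with coefficients depending smoothly on $g$. It follows that
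\begin{equation}\label{order}
I^\alpha_{\K\tau}\in\cF_{|\K|},\qquad \cD_kI^\alpha_{\K\tau}-I^\alpha_{\K k\tau}\in\cF_{|\K|},
\end{equation}
since the difference consists of the terms in which $\cD_k$ falls on $\rho$, and $\rho$ occurs only in the coefficients.

By (\ref{vertical}), $\cD_\tau(\Lambda)\equiv F\omega$ with $F$ in some $\cF_m$. The function $F$ is invariant, as $\cD_\tau$, $\Lambda$, $\omega$ and $\tau$ are. By the replacement rule, $F$ is a combination of the $I^\alpha_{\K\tau}$, $|\K|\le m$, whose coefficients are differential invariants. If $m=0$ we are done. Otherwise each term of order $m$ has the form $c\,I^\alpha_{\K k\tau}$ with $|\K|=m-1$, and the product rule and (\ref{order}) give
$$c\,I^\alpha_{\K k\tau}\,\omega\equiv\dd\big((-1)^{k-1}c\,I^\alpha_{\K\tau}\,\wh\omega_k\big)+F'\omega,\qquad F'\in\cF_{m-1}.$$
Here $F'$ is invariant because the other two terms are. Induction on $m$ proves (\ref{firstvar}).

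(ii) Take $\bu=\mathbf{f}(\bx)+\tau\mathbf{h}(\bx)$ with $\mathbf{h}$ compactly supported. Substitute (\ref{firstvar}) into (\ref{vertical}) and integrate over the slice $\tau=0$. The exact terms are derivatives of forms linear in $\mathbf{h}$ and its derivatives, so they integrate to zero. Hence
$$\int\sum_\alpha\E^\alpha(L)\,I^\alpha_\tau\,\omega=\int D_\tau(\bar L)\,\dd^p\bx=\int\sum_\alpha\E^\alpha(\bar L)\,h^\alpha\,\dd^p\bx.$$
As $I^\alpha_\tau\in\cF_0$, the first and last integrands are both linear in the undifferentiated $h^\alpha$. Since $\mathbf{f}$ and $\mathbf{h}$ are arbitrary, they are equal, which is (\ref{EL}). At the jet $\rho(z)\cdot z$ the frame is the identity, so (\ref{EL}) says that $\E^\alpha(L)=\E^\alpha(\bar L)$ there. Thus $\E^\alpha(L)=I(\E^\alpha(\bar L))$.
\end{proof}

The $C^\alpha_{\K,k}$ need not be unique. What follows holds for every choice satisfying (\ref{firstvar}), however it was computed.

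\medskip
\noindent\textbf{Example \ref{se2} (cont.)} Here $\omega\equiv\dd s$, and $\cD_\tau$ moves each point normally to the curve, with speed $I^u_\tau=N$. Also $I^u_{1\tau}=N_s$. For $L=\kappa^2$, the familiar formulae $\cD_\tau\kappa=N_{ss}+\kappa^2N$ and $\cD_\tau(\omega)\equiv-\kappa N\omega$ give the bracket in (\ref{elastica}). So the coefficients of $I^u_\tau$ and $I^u_{1\tau}$ in the boundary term are $-2\kappa_s$ and $2\kappa$.

\section{Structure of the conservation laws}\label{structure}
Let $\bv_j=\sum_k\xi^k_j\partial_{x_k}+\sum_\alpha\phi^\alpha_j\partial_{u^\alpha}$, for $j=1,\dots,r$, be the infinitesimal generators associated with coordinates on $G$ near the identity. Their characteristics are $Q^\alpha_j=\phi^\alpha_j-\sum_k\xi^k_ju^\alpha_k$. We form the matrices
$$\Xi=(\xi^k_j),\qquad\mathscr{Q}^\alpha=(D_\K Q^\alpha_j),$$
with rows indexed by $j$ and columns indexed by $k$ and $\K$, respectively.

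Noether's Theorem \cite[Theorem 4.29]{Olver} attaches to $\bv_j$ a conservation law $\mathsf{Div}\,P_j=0$, where $P_j$ is a $p$-tuple of functions of $z$ satisfying the identity
\begin{equation}\label{noether}
\mathsf{Div}\,P_j=\sum_\alpha Q^\alpha_j\,\E^\alpha(\bar L).
\end{equation}
This determines $P_j$ up to a tuple whose divergence vanishes identically. We quote (\ref{noether}) only to identify the laws that we obtain.

\subsection{Variations along the group action}
\begin{definition}
Let $\wt\bv_j=\sum_k\xi^k_j(\wt\bx,\wt\bu)\partial_{\wt x_k}+\sum_\alpha\phi^\alpha_j(\wt\bx,\wt\bu)\partial_{\wt u^\alpha}$ be the pullback of $\bv_j$ by $g$. It generates a conjugate one-parameter subgroup, so it is a combination of $\bv_1,\dots,\bv_r$ with constant coefficients. The \emph{Adjoint representation} $\Ad(g)$ is the matrix of these coefficients:
\begin{equation}\label{adjoint}
\wt\bv_j=\sum_\ell\Ad(g)_{j\ell}\,\bv_\ell .
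\end{equation}
\end{definition}

Fix $j$, and let $S$ be the graph of any function $\bu=\mathbf{f}(\bx)$. Near a given point and for small $\tau$, the submanifolds $\exp(\tau\bv_j)\cdot S$ are graphs. They are the slices of a variation $\Sigma$, which we call the \emph{$j$th orbit variation} of $S$. By construction, the vector field
$$W=\partial_\tau+\bv_j$$
on $X\times U\times\mathbb{R}$ is tangent to $\Sigma$, and $W(\tau)=1$.

\begin{lemma}\label{orbit}
On the $j$th orbit variation, $u^\alpha_\tau=Q^\alpha_j$, and
$$w_k=\big(\Ad(\rho)^{-1}\,\Xi(J,I)\big)_{jk},\qquad
I^\alpha_{\K\tau}=\big(\Ad(\rho)^{-1}\mathscr{Q}^\alpha(J,I)\big)_{j\K}.$$
\end{lemma}

\begin{proof}
Hold $g$ constant and put $A=\Ad(g)^{-1}$, so that $\bv_j=\sum_\ell A_{j\ell}\wt\bv_\ell$. Then
$$W(\wt x_k)=\sum_\ell A_{j\ell}\,\xi^k_\ell(\wt\bx,\wt\bu),\qquad
W(\wt u^\alpha)=\sum_\ell A_{j\ell}\,\phi^\alpha_\ell(\wt\bx,\wt\bu).$$
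The chain rule in the coordinates $(\wt\bx,\tau)$ gives
$$\wt u^\alpha_\tau=W(\wt u^\alpha)-\sum_kW(\wt x_k)\,\wt u^\alpha_k=\sum_\ell A_{j\ell}\,Q^\alpha_\ell(\wt z).$$
Since $A$ is constant, applying $\wt D_\K$ yields $\wt u^\alpha_{\K\tau}=\sum_\ell A_{j\ell}(D_\K Q^\alpha_\ell)(\wt z)$. Now take $g=e$ for the first claim and $g=\rho(z)$ for the other two.
\end{proof}

\subsection{The laws in terms of the invariants and the frame}
We can now prove Theorem 3.9 of \cite{GM16}.

\begin{theorem}[Gon\c calves and Mansfield]\label{main}
Let $\int L(\kappa_1,\kappa_2,\dots)\,I(\dd^p\bx)$ be an invariant variational problem, and let $\mathcal{C}^\alpha_k=(C^\alpha_{\K,k})$ be the columns of boundary coefficients in \textnormal{(\ref{firstvar})}. Define the vectors of invariants\footnote{In the statement in \cite{GM16} the sum over $\alpha$ is printed outside the brackets. The term containing $L$ is to be counted once, as it is in \S4 of that paper.}
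\begin{equation}\label{vectors}
\ups_k=(-1)^{k-1}\Big(\sum_\alpha\mathscr{Q}^\alpha(J,I)\,\mathcal{C}^\alpha_k+L\,(\Xi(J,I))_k\Big),\qquad k=1,\dots,p,
\end{equation}
where $(\Xi(J,I))_k$ is the $k$th column of $\Xi(J,I)$. Then Noether's $r$ conservation laws are
$$\dd\Omega=0,\qquad\text{where}\quad
\Omega=\Ad(\rho)^{-1}(\ups_1,\dots,\ups_p)\,\mathsf{M}_\cJ\,\dd^{p-1}\wh\bx.$$
More precisely, on the graph of every function, whether or not it is an extremal,
\begin{equation}\label{identity}
\dd\Omega_j=-\sum_\alpha Q^\alpha_j\,\E^\alpha(\bar L)\,\dd^p\bx,\qquad j=1,\dots,r.
\end{equation}
\end{theorem}

\begin{proof}
Take the $j$th orbit variation of the graph. The flow of $W$ carries slices to slices by elements of $G$, and $\Lambda$ is invariant, so $W(\Lambda)\equiv0$. By (\ref{spliteq}), (\ref{firstvar}) and (\ref{EL}),
$$0\equiv\sum_\alpha\E^\alpha(\bar L)\,u^\alpha_\tau\,\dd^p\bx
+\dd\Big(\sum_k(-1)^{k-1}\Big(\sum_{\alpha,\K}I^\alpha_{\K\tau}\,C^\alpha_{\K,k}+L\,w_k\Big)\wh\omega_k\Big).$$
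By Lemma \ref{orbit}, $u^\alpha_\tau=Q^\alpha_j$, and the form under $\dd$ is $\sum_k\big(\Ad(\rho)^{-1}\ups_k\big)_j\,\wh\omega_k$. On a slice this is $\Omega_j$, by (\ref{minors}). Setting $\tau=0$ gives (\ref{identity}). Comparison with (\ref{noether}) shows that $\dd\Omega_j=-\mathsf{Div}\,P_j\,\dd^p\bx$ identically, so $\dd\Omega_j=0$ is Noether's law for $\bv_j$.
\end{proof}

\noindent\textbf{Example \ref{se2} (cont.)} Take the generators $\partial_x$, $\partial_u$ and $x\partial_u-u\partial_x$, with characteristics $-u_x$, $1$ and $x+uu_x$. Then $\Ad(\rho)^{-1}$ is the matrix in (\ref{elasticalaws}), and (\ref{vectors}) gives
$$\ups_1=\begin{pmatrix}0&-\kappa\\1&0\\0&1\end{pmatrix}\begin{pmatrix}-2\kappa_s\\2\kappa\end{pmatrix}
+\kappa^2\begin{pmatrix}1\\0\\0\end{pmatrix}
=\begin{pmatrix}-\kappa^2\\-2\kappa_s\\2\kappa\end{pmatrix}.$$
We recover (\ref{elasticalaws}), with $x$ as the independent variable.

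\begin{remark}
The equivariance of the currents, which is a preliminary step in \cite{GM16}, is here a consequence. The $\ups_k$ and $\wh\omega_k$ are invariant, and $\Ad(\rho g^{-1})^{-1}=\Ad(g)\Ad(\rho)^{-1}$. Hence $g^*\Omega=\Ad(g)\,\Omega$.
\end{remark}

\begin{remark}
The choice of splitting matters when $\wt\bx$ depends on $\bu$. On an orbit variation $W=D_\tau+\sum_i\xi^i_jD_i$, so $w_k=b_k+\sum_i\cJ_{ki}\xi^i_j$. The term $Lw_k$ therefore consists of the classical term $\bar L\xi_j$ of Noether's current together with the correction $Lb_k$ from (\ref{vertical}). The classical term need not be equivariant by itself. For $L=1$ in Example \ref{se2},
$$\bar L\,\Xi=x_s^{-1}(1,\,0,\,-u)^T,\qquad\text{whereas}\qquad
\Ad(\rho)^{-1}\Xi(J,I)=(x_s,\,u_s,\,xu_s-ux_s)^T.$$
The step in \cite{GM16} that transforms $\bar L\,\Xi$ separately thus needs a correction for such actions. As the proof above shows, the theorem is unaffected.
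\end{remark}

\section{A variational problem for surfaces}\label{surfaces}
Let $SE(3)$ act on surfaces $\boldsymbol{\gamma}=(x,y,u(x,y))$. We take as generators the translations $\mathbf{e}_j$ and the rotations $\mathbf{e}_j\times\boldsymbol{\gamma}$, for $j=1,2,3$. Away from umbilics there is a local frame that moves the point to the origin, and moves the principal directions and upward normal $(\mathbf{t}_1,\mathbf{t}_2,\mathbf{n})$ to $(\mathbf{e}_1,\mathbf{e}_2,\mathbf{e}_3)$. Then $I(\dd x)=\mathbf{t}_1\cdot\dd\boldsymbol{\gamma}$ and $I(\dd y)=\mathbf{t}_2\cdot\dd\boldsymbol{\gamma}$, and $\omega$ is the area form.

For the area functional, $L=1$, the first variation is $\cD_\tau(\omega)\equiv-(I^u_{11}+I^u_{22})I^u_\tau\,\omega$, with no boundary term. Hence
$$\ups_1=(1,0,0,0,0,0)^T,\qquad\ups_2=(0,-1,0,0,0,0)^T.$$
For $k=1,2$, the $k$th column of $\Ad(\rho)^{-1}$ is $(\mathbf{t}_k,\boldsymbol{\gamma}\times\mathbf{t}_k)$. Also $\mathsf{M}_\cJ\,\dd^1\wh\bx=(I(\dd y),I(\dd x))^T$ on the surface. Since $\mathbf{t}_1I(\dd y)-\mathbf{t}_2I(\dd x)=\dd\boldsymbol{\gamma}\times\mathbf{n}$, Theorem \ref{main} gives
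$$\dd\begin{pmatrix}\dd\boldsymbol{\gamma}\times\mathbf{n}\\ \boldsymbol{\gamma}\times(\dd\boldsymbol{\gamma}\times\mathbf{n})\end{pmatrix}=0.$$
These are the classical conservation laws for the flux and torque of a minimal surface.

\section{Conclusion}
We have proved the structure theorem of \cite{GM16} in full, by evaluating the invariant first variation formula on a group motion. Each part of the result has a direct origin. The factor $\Ad(\rho)^{-1}$ expresses the generator in the coordinates chosen by the frame. The terms $\mathscr{Q}^\alpha\mathcal{C}^\alpha_k$ and $L\,\Xi$ come from its components along $\cD_\tau$ and along the $\cD_k$. The matrix $\mathsf{M}_\cJ$ converts the invariant $(p-1)$-forms back to the original coordinates.

The syzygies and commutator formulae of \cite{GM16} remain useful for computing the $\mathcal{C}^\alpha_k$ symbolically, without solving for the frame. The proof of the theorem does not require them.

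\end{document}
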